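\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncations of non-selfadjoint many-body operators]{Weyl laws and spectral exactness for truncations of non-selfadjoint many-body operators}
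\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A58, 47A10, 35P20, 81U10}
\keywords{spectral exactness, domain truncation, Galerkin method, $N$-body operator, Weyl law}

\begin{abstract}
We determine the limit behaviour of the eigenvalues of truncated $N$-body Schr\"odinger operators with arbitrary complex, form-compact interactions. The essential spectrum of such an operator is a countable union of rays. We prove a Weyl law for the approximate eigenvalues along these rays, each on the scale set by the dimension of its scattering channel, and deduce spectral exactness in the entire complex plane. Truncation to dilates of a smooth convex domain is shown to be spectrally exact for all interactions if and only if the boundary meets every collision plane at a right angle. The Weyl law and spectral exactness also hold for the Galerkin method in the harmonic oscillator basis.
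\end{abstract}

\maketitle

\section{Introduction}

To compute the spectrum of a differential operator $H$ on an unbounded domain, one restricts $H$ to a large bounded domain or to a large finite-dimensional space and calculates the eigenvalues of the resulting operators $H_n$. Following \cite{BEWZ}, the approximation is \emph{spectrally exact} if every point of $\sigma(H)$ is a limit of points $\lm_n\in\sigma(H_n)$ (\emph{spectral inclusion}) and no such points accumulate outside $\sigma(H)$ (absence of \emph{spectral pollution}). For non-selfadjoint $H$ both properties can fail.

B\"ogli \cite[Theorem~2.6]{B1} proved spectral exactness in the whole plane when the resolvents are compact, discretely compact and strongly convergent; see also \cite{BST}. If essential spectrum is present, the general theory is local. It excludes pollution, and guarantees the approximation of isolated eigenvalues, outside the limiting essential spectrum \cite{B2} or the essential numerical range \cite{BMT}. Inclusion of the essential spectrum itself was proved for dissipative $L^p$-perturbations of selfadjoint Schr\"odinger operators by Marletta and Naboko \cite{MN} in one dimension and by Colbrook and Marletta \cite{CM} in higher dimensions. There the essential spectrum is real.

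These results leave open the case of $N$-body operators with complex interactions, whose eigenvalues are computed routinely in the complex scaling method \cite{Re,My}. The total potential does not decay, and the essential spectrum consists of parallel rays, often infinitely many. The region between two rays belongs to the essential numerical range. Moreover, all rays except one carry a vanishing fraction of the eigenvalues of $H_n$, so the density of states does not detect them.

In this paper we treat this class in full. The new features are
1) spectral exactness in the \emph{entire} complex plane, the non-real essential spectrum included, with no assumption on sign, analyticity or rate of decay;
2) the exact asymptotic number of approximate eigenvalues along the rays;
3) a necessary and sufficient condition on the shape of the truncated domain; and
4) one proof for both domain truncation and the Galerkin method.

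The first main result (Theorem~\ref{thm.weyl}) is a hierarchy of Weyl laws. A bound state of energy $\tau$ of a subsystem whose clusters move freely in $k$ dimensions generates the ray $\tau+[0,\infty)$. In a domain of size $R$ this ray attracts a number of eigenvalues of order $R^k$, with the density of the free Laplacian in $k$ dimensions. The case $k=0$ is the convergence of isolated eigenvalues with their multiplicities. Spectral exactness (Theorem~\ref{thm.exact}) follows. The second main result (Theorem~\ref{thm.domain}) classifies the convex $C^1$ domains: truncation is spectrally exact for all interactions precisely if the boundary is orthogonal to the collision planes. The third (Theorem~\ref{thm.osc}) covers the oscillator basis with a bound on the total number of quanta.

The description of the essential spectrum (Proposition~\ref{prop.hvz}) is a version of the HVZ theorem due, for complex scaled operators, to Balslev and Combes \cite{BC} and Simon \cite{Si}. Our localization arguments are related to its proofs by limit operators, see \cite{LS}. Counting eigenvalues through a finite-rank modification and a subharmonic determinant is a standard device \cite{Sj}. That a thin limit set forces the expected eigenvalue distribution is known for Toeplitz and Jacobi matrices \cite{Ti,GS}, on the scale of the full matrix size. The new step here is to construct, on each smaller scale $R^k$, an almost invariant subspace that accounts for all but $o(R^k)$ of the relevant eigenvalues. That the oscillator basis behaves like a Dirichlet ball is a familiar heuristic in nuclear physics \cite{FHP}. For a different approximation of isolated resonances, by absorbing potentials, see Zworski \cite{Zw} and, for many-body Stark operators, Kameoka \cite{Ka}.

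Section~\ref{sec.main} contains the abstract convergence results and their proofs. Section~\ref{sec.domain} deals with domain truncation, and Section~\ref{sec.galerkin} with the Galerkin method and complex scaling.

We use the following conventions. The $L^2$-norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write $W^1:=W^{1,2}$, with norm $\|\cdot\|_1$ and distance $\dist_1$, and $W^{-1}$ for its antidual. On the space $\{0\}$ all function spaces equal $\C$. Functions on subdomains are extended by zero. For an operator $T$, the measure $\fn[T]$ counts the isolated eigenvalues of finite algebraic multiplicity, with this multiplicity. The region of boundedness $\Delta_b((T_n))$ consists of all $\lm$ such that $(T_n-\lm)^{-1}$ exists for large $n$ and is uniformly bounded. The letters $c,C$ denote positive constants.

\section{Convergence of many-body operators and their spectra}\label{sec.main}

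Let $X$ be a Euclidean space of dimension $d\geq1$. Let $\cA$ be a finite family of linear subspaces that contains $\{0\}$ and $X$ and is closed under sums. The letters $Y,Z$ denote elements of $\cA$. We write $\pi_Y$ for the orthogonal projection onto $Y$, and
$$Y':=Y^\perp,\qquad k(Y):=\dim Y'.$$
For a system of particles, $Y$ is the space of internal coordinates of a cluster decomposition and $Y'$ is the associated \emph{collision plane}. We identify $L^2(X)=L^2(Y)\otimes L^2(Y')$ and set
$$u^\ph(y'):=\int_Yu(y,y')\overline{\ph(y)}\rd y,\qquad u\in L^2(X),\ \ph\in L^2(Y).$$

The \emph{interactions} are arbitrary compact operators $V_Y:W^1(Y)\to W^{-1}(Y)$, with $V_{\{0\}}=0$. Examples are bounded complex potentials that tend to zero at infinity and complex multiples of the Coulomb potential on $\R^3$. On functions of more variables $V_Y$ acts in the variable $y\in Y$ only. It is a norm limit of finite sums of operators $\langle\cdot,\alpha\rangle\beta$ with $\alpha,\beta\in C_0^\infty(Y)$, and hence form bounded with relative bound zero. So the forms
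$$h^Y[u,v]:=\langle\nabla u,\nabla v\rangle+\sum_{Z\subset Y}\langle V_Zu,v\rangle,\qquad u,v\in W^1(Y),$$
define $m$-sectorial operators $H^Y$ in $L^2(Y)$, and for all large $\mu>0$
\begin{equation}\label{eq.coercive}
\re h^Y[u,u]+\mu\|u\|^2\geq\tfrac12\|u\|_1^2 .
\end{equation}
We put $h:=h^X$ and $H:=H^X$; note that $H^{\{0\}}=0$ in $\C$. With $\Gamma_X:=\{0\}$ and $\Gamma_Y:=[0,\infty)$ for $Y\neq X$, define the closed sets
$$\Sigma_Y:=\sigma(H^Y)+\Gamma_Y,\qquad \Sigma:=\bigcup_{Y\neq X}\Sigma_Y .$$

\subsection{Main convergence results}

We first record the structure of the spectrum.

\begin{prop}\label{prop.hvz}
The set $\Sigma$ is a countable union of rays $\tau+[0,\infty)$ and is contained in $\sigma(H)$. The set $\sigma(H)\setminus\Sigma$ consists of isolated eigenvalues of finite algebraic multiplicity. In particular, $\sigma(H)$ has area zero.
\end{prop}

Both approximation methods restrict the form $h$ to closed subspaces $E_n\subset W^1(X)$. We denote by $H_n$ the associated $m$-sectorial operator in the $L^2$-closure of $E_n$, and by $P_n$ the orthogonal projection of $L^2(X)$ onto this closure.

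Suppose that closed subspaces $E_n^Y\subset W^1(Y')$ are given, with $E_n^{\{0\}}=E_n$ and $E_n^X=\C$. Let $B_n^Y\geq0$ be the selfadjoint operator of the form $\|\nabla w\|^2$ on $E_n^Y$, and let $L_n^Y(m)$ be its spectral subspace for $[0,m]$. A \emph{low-energy sequence} for $Y$ is a bounded sequence of elements $w_n\in L_n^Y(m)$, with $m$ independent of $n$.

\begin{definition}\label{def.adapted}
The sequence $(E_n)$ is \emph{adapted} to $\cA$ if there are subspaces $E_n^Y$ as above and numbers $R_n\to\infty$ such that, for every $Y$:
\begin{enumerate}[label=(A\arabic*)]
\item $u^\ph\in E_n^Y$ for all $u\in E_n$ and $\ph\in L^2(Y)$;
\item $\dist_1(\ph\otimes w_n,E_n)\to0$ for all $\ph\in W^1(Y)$ and all low-energy sequences $(w_n)$ for $Y$;
\item $B_n^Y$ has compact resolvent, and $R_n^{-k(Y)}\fn[B_n^Y]$ converges vaguely on $\R$ to a measure $\nu_Y$ with support $\Gamma_Y$.
\end{enumerate}
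\end{definition}

These conditions do not involve the interactions. It suffices to check (A2) for $\ph$ in a total subset of $W^1(Y)$. By (A3) for $Y=\{0\}$, each $H_n$ has compact resolvent.

\begin{theorem}\label{thm.weyl}
Let $(E_n)$ be adapted to $\cA$, let $k\in\{0,\dots,d\}$, and set
$$O_k:=\C\setminus\bigcup_{k(Y)>k}\Sigma_Y .$$
Then, for every continuous function $f$ with compact support in $O_k$,
\begin{equation}\label{eq.weyl}
\lim_{n\to\infty}\frac1{R_n^{k}}\int f\rd\fn[H_n]=\sum_{k(Y)=k}\iint f(\tau+t)\rd\nu_Y(t)\rd\fn[H^Y](\tau).
\end{equation}
Only finitely many eigenvalues $\tau$ contribute to the right-hand side.
\end{theorem}

\begin{theorem}\label{thm.exact}
Let $(E_n)$ be adapted to $\cA$.
\begin{enumerate}[label=\rm\roman*)]
\item We have $\Delta_b((H_n))=\varrho(H)$, and $(H_n-\lm)^{-1}P_n\to(H-\lm)^{-1}$ strongly for every $\lm\in\varrho(H)$.
\item The approximation $(H_n)$ is spectrally exact. An eigenvalue $\lm\notin\Sigma$ of algebraic multiplicity $m$ is the limit of exactly $m$ eigenvalues of $H_n$, counted with algebraic multiplicity.
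\end{enumerate}
\end{theorem}

\subsection{Localization at the collision planes}

In this subsection only (A1) and (A2) are assumed. Both are inherited by subsequences. We call a sequence $(u_n)$ in $L^2(X)$ \emph{$Y$-null} if
$$\int_{|\pi_Yx|\leq L}|u_n|^2\rd x\longrightarrow0\qquad\text{for every }L>0 .$$
A $\{0\}$-null sequence tends to zero in norm.

\begin{lemma}\label{lem.null}
Let $(u_n)$ be bounded in $W^1(X)$ with $\dist_1(u_n,E_n)\to0$. If $\langle\ph\otimes w_n,u_n\rangle\to0$ for all $\ph$ in a total subset of $L^2(Y)$ and all low-energy sequences $(w_n)$ for $Y$, then $(u_n)$ is $Y$-null.
\end{lemma}

\begin{proof}
We may assume $u_n\in E_n$. The hypothesis extends to all $\ph\in L^2(Y)$. By (A1), $u_n^\ph$ lies in $E_n^Y$ and has bounded gradient. So its component orthogonal to $L_n^Y(m)$ is $O(m^{-1/2})$, uniformly in $n$. Its component in $L_n^Y(m)$ is a low-energy sequence and tends to zero by the hypothesis. Hence $u_n^\ph\to0$ in $L^2(Y')$. The restriction $W^1(Y)\to L^2(\{|y|\leq L\})$ is compact, so it is a norm limit of finite sums of maps $\langle\cdot,\ph\rangle\beta$ with $\ph\in L^2(Y)$. Applying it in the variable $y$ gives the claim.
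\end{proof}

The next lemma says that only the subsystem $H^Y$ matters away from the collision planes contained in $Y'$.

\begin{lemma}\label{lem.decouple}
Let $\ph\in\mathcal D(H^Y)$, let $(w_n)$ be a low-energy sequence for $Y$, and let $u_n\in E_n$ be bounded in $W^1(X)$. Suppose that for each $Z\supsetneq Y$ one of the sequences $(\ph\otimes w_n)$, $(u_n)$ is $Z$-null. Then
$$h[\ph\otimes w_n,u_n]=\langle H^Y\ph\otimes w_n+\ph\otimes B_n^Yw_n,u_n\rangle+o(1).$$
\end{lemma}

\begin{proof}
Put $\psi_n:=\ph\otimes w_n$. The derivatives along $Y$ and the $V_Z$ with $Z\subset Y$ contribute $\langle H^Y\ph\otimes w_n,u_n\rangle$. By (A1), the derivatives along $Y'$ contribute $\langle\nabla w_n,\nabla u_n^\ph\rangle=\langle\ph\otimes B_n^Yw_n,u_n\rangle$.

It remains to show that $\langle V_Z\psi_n,u_n\rangle\to0$ if $Z\not\subset Y$. Both sequences are bounded in $W^1(X)$. By approximation we may therefore assume $V_Z=\langle\cdot,\alpha\rangle\beta$ with $\alpha,\beta\in C_0^\infty(Z)$, and we may multiply $\ph$ by a compactly supported cutoff. Then
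$$\langle V_Z\psi_n,u_n\rangle=\int_{Z'}\int_Z\int_Z\psi_n(z+z')\overline{\alpha(z)}\,\beta(\tilde z)\overline{u_n(\tilde z+z')}\rd z\rd\tilde z\rd z' .$$
Where the integrand is non-zero, the points $z+z'$ and $\tilde z+z'$ have bounded projections onto $Y$ and onto $Z$. So they lie in a fixed tube $\mathcal T=\{|\pi_{Y+Z}x|\leq L\}$, and the integral is at most $C\|\psi_n\|_{L^2(\mathcal T)}\|u_n\|_{L^2(\mathcal T)}$. This tends to zero because $Y+Z\in\cA$ strictly contains $Y$.
\end{proof}

\begin{lemma}\label{lem.channel}
Let $u_n\in\mathcal D(H_n^*)$ be bounded in $L^2(X)$, with $(H_n-\lm)^*u_n\to0$, and $Z$-null for all $Z\supsetneq Y$. Let $\mathcal M$ be $L^2(Y)$, or the range or the kernel of a Riesz projection of $H^Y$. Let $J\subset\Gamma_Y$ be a compact interval with $\lm\notin\sigma(H^Y|_{\mathcal M})+J$. Then
$$\langle\ph\otimes w_n,u_n\rangle\longrightarrow0$$
for all $\ph\in\mathcal M$ and all bounded sequences $w_n\in\ran1_J(B_n^Y)$. In particular, if $\lm\notin\Sigma_Y$, then $(u_n)$ is $Y$-null.
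\end{lemma}

\begin{proof}
By \eqref{eq.coercive}, $(u_n)$ is bounded in $W^1(X)$. The vectors $\ph_t:=(H^Y|_{\mathcal M}+t-\lm)^{-1}\ph$ are bounded uniformly in $t\in J$. Divide $J$ into finitely many intervals $J_i$ of length at most $\delta$, choose $t_i\in J_i$, and put
$$w_{n,i}:=1_{J_i}(B_n^Y)w_n,\qquad\psi_n:=\sum_i\ph_{t_i}\otimes w_{n,i}.$$
By (A2), $\dist_1(\psi_n,E_n)\to0$, and therefore $(h-\lm)[\psi_n,u_n]\to0$. By Lemma~\ref{lem.decouple} this means
$$\langle\ph\otimes w_n,u_n\rangle+\Big\langle\sum_i\ph_{t_i}\otimes(B_n^Y-t_i)w_{n,i},u_n\Big\rangle\longrightarrow0 .$$
The terms of the sum are mutually orthogonal, so its norm is at most $C\delta$ with $C$ independent of $\delta$ and $n$. Letting $\delta\to0$ proves the first claim. The second follows from Lemma~\ref{lem.null}.
\end{proof}

\subsection{Counting eigenvalues of compact operators}

The following lemma replaces the perturbation inequalities that are available for selfadjoint operators.

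\begin{lemma}\label{lem.count}
Let $T_n$ be compact operators in Hilbert spaces, let $0<\eps<|\zeta_0|$, and let $D$ be the open disc with centre $\zeta_0$ and radius $\eps/2$. Assume that almost every point of $D$ lies in $\Delta_b((T_n))$, and that
$$\|(T_n-\zeta_0)^*g\|\geq\eps\|g\|$$
for all $g$ in a closed subspace of codimension at most $N_n<\infty$.
\begin{enumerate}[label=\rm\roman*)]
\item The number of eigenvalues of $T_n$ in a compact subset of $D$ is $O(N_n)$.
\item If $N_n\geq1$, $\|T_n'-T_n\|\to0$ and $\operatorname{rank}(T_n'-T_n)=O(N_n)$, then $N_n^{-1}(\fn[T_n']-\fn[T_n])\to0$ vaguely on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N_n=0$, then $T_n$ has no spectrum in $D$. So let $N_n\geq1$. Since $T_n-\zeta_0$ is Fredholm of index zero, it equals $A_nU_n$ with $A_n=|(T_n-\zeta_0)^*|$ and $U_n$ unitary. The operator $K_n:=(\max\{A_n,\eps\}-A_n)U_n$ has norm at most $\eps$ and rank at most $N_n$. For $S_n:=T_n+K_n$ we get $\|(S_n-\zeta_0)^{-1}\|\leq1/\eps$, and hence $\|(S_n-\zeta)^{-1}\|\leq2/\eps$ on $D$. The function
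$$d_n(\zeta):=\det\big((T_n-\zeta)(S_n-\zeta)^{-1}\big)=\det\big(I-K_n(S_n-\zeta)^{-1}\big)$$
is holomorphic in $D$ and bounded by $3^{N_n}$. Its zeros are the eigenvalues of $T_n$, with their algebraic multiplicities \cite[Section~IV.6]{Kato}. At a point $\zeta\in D\cap\Delta_b((T_n))$ we have, for large $n$,
$$|d_n(\zeta)|^{-1}=\big|\det\big(I+K_n(T_n-\zeta)^{-1}\big)\big|\leq e^{C_\zeta N_n}.$$

A sequence of subharmonic functions on $D$ that is bounded above either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}(D)$ \cite[Theorem~4.1.9]{Ho}. Hence the functions $v_n:=N_n^{-1}\log|d_n|$ form a relatively compact sequence in $L^1_{\rm loc}(D)$. Since $\Delta v_n=2\pi N_n^{-1}\fn[T_n]$, claim i) follows.

For ii), define $d_n'$ and $v_n'$ with $T_n'$ in place of $T_n$ and the same $S_n$. The $v_n'$ are again bounded above. For $\zeta\in D\cap\Delta_b((T_n))$,
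$$v_n'(\zeta)-v_n(\zeta)=N_n^{-1}\log\big|\det\big(I+(T_n'-T_n)(T_n-\zeta)^{-1}\big)\big|\longrightarrow0 .$$
So $(v_n')$ is relatively compact as well, and $v_n'-v_n\to0$ almost everywhere, hence in $L^1_{\rm loc}(D)$. The Laplacians are positive measures of locally bounded mass, so their difference tends to zero vaguely.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop.hvz}]
We use the constant spaces $E_n^Y=W^1(Y')$, which satisfy (A1) and (A2) and give $H_n=H$.

Let $\lm\notin\Sigma$. Suppose that $\|u_n\|=1$, $u_n\to0$ weakly and $(H-\lm)^*u_n\to0$. By \eqref{eq.coercive} and Rellich's theorem, $(u_n)$ is $X$-null. By Lemma~\ref{lem.channel} and induction on $k(Y)$ it is $Y$-null for every $Y$, which is impossible for $Y=\{0\}$. So $(H-\lm)^*$ has closed range and finite-dimensional kernel. The same holds for $H-\lm$, because $H^*$ is an operator of the same type. Thus $H-\lm$ is Fredholm.

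The open set $\C\setminus\Sigma$ is invariant under translations to the left and contains a left half-plane that lies in $\varrho(H)$. It is therefore connected, and the spectrum in it consists of isolated eigenvalues of finite algebraic multiplicity.

This applies to each $H^Y$, with $\bigcup_{Z\subsetneq Y}\Sigma_Z$ in the role of $\Sigma$. Given $\lm\in\Sigma$, choose $Y\neq X$ of minimal dimension with $\lm\in\Sigma_Y$, and write $\lm=\tau+|\xi|^2$ with $\tau\in\sigma(H^Y)$ and $\xi\in Y'$. By minimality, $\tau$ lies in no $\Sigma_Z$ with $Z\subsetneq Y$. So $\tau$ is one of the countably many isolated eigenvalues of $H^Y$, and $\Sigma$ is a countable union of rays.

Let $H^Y\ph=\tau\ph$ with $\|\ph\|=1$, and put $w_n(y'):=n^{-k(Y)/2}e^{\I\xi\cdot y'}g(y'/n)$, where $\|g\|=1$ and $\hat g\in C_0^\infty(Y')$. Then $(\ph\otimes w_n)$ is $Z$-null for all $Z\supsetneq Y$. By Lemma~\ref{lem.decouple}, the functionals $(h-\lm)[\ph\otimes w_n,\cdot]$ tend to zero in $W^{-1}(X)$. Hence $\lm\in\sigma(H)$.
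\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.weyl}]
Fix $\lm\in O_k$. By a partition of unity, it suffices to prove \eqref{eq.weyl} for $f$ supported in a small neighbourhood of $\lm$. Choose $\mu>-\re\lm$ satisfying \eqref{eq.coercive}, and put
$$T_n:=(H_n+\mu)^{-1}P_n,\qquad\zeta_0:=(\lm+\mu)^{-1}.$$
The operators $T_n$ are compact in $L^2(X)$. Their non-zero eigenvalues are the images of those of $H_n$ under $z\mapsto(z+\mu)^{-1}$, with the same multiplicities.

\emph{Step 1: the channels through $\lm$.}
For $k(Y)=k$ let $\Theta_Y$ be the set of $\tau\in\sigma(H^Y)$ with $\lm\in\tau+\Gamma_Y$. This set is compact. It meets no $\Sigma_Z$ with $Z\subsetneq Y$, because $\lm\in O_k$. By Proposition~\ref{prop.hvz} it is a finite set of isolated eigenvalues, and its Riesz projection $\Pi_Y$ has finite rank. Fix $M>0$ larger than all the numbers $\lm-\tau$ with $\tau\in\Theta_Y$. The closed set $(\sigma(H^Y)\setminus\Theta_Y)+\Gamma_Y$ does not contain $\lm$. So only $\tau\in\Theta_Y$ and $t<M$ contribute to the right-hand side of \eqref{eq.weyl} if $f$ is supported close to $\lm$.

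Choose an orthonormal basis $(e_j^Z)$ of each $L^2(Z)$, and define
\begin{align*}
C_n^Y&:=\ran\Pi_Y\otimes L_n^Y(M),\qquad C_n:=\sum_{k(Y)=k}C_n^Y,\\
F_n&:=\operatorname{span}\big\{e_j^Z\otimes w:\ k(Z)<k,\ j\leq m_n,\ w\in L_n^Z(m_n)\big\}.
\end{align*}
By (A3), $\dim C_n=O(R_n^k)$, and we can let the integers $m_n$ tend to infinity so slowly that
\begin{equation}\label{eq.slow}
m_n\dim F_n=o(R_n^k).
\end{equation}
For $k=0$ we have $F_n=\{0\}$.

\emph{Step 2: a lower bound.}
We claim that there is $\eps\in(0,|\zeta_0|)$ such that, for large $n$,
\begin{equation}\label{eq.lower}
\|(T_n-\zeta_0)^*g\|\geq\eps\|g\|,\qquad g\perp C_n+F_n .
\end{equation}
Otherwise, along a subsequence, there are unit vectors $g_n\perp C_n+F_n$ with $(T_n-\zeta_0)^*g_n\to0$. The vectors $u_n:=\overline{\zeta_0}{}^{-1}T_n^*g_n$ are bounded in $W^1(X)$ and satisfy
$$u_n-g_n\to0,\qquad(H_n-\lm)^*u_n=\overline{\zeta_0}{}^{-1}P_n(g_n-u_n)\to0 .$$
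We show that $(u_n)$ is $Y$-null for every $Y$, in the order of increasing $k(Y)$.

If $k(Y)<k$, this follows from $g_n\perp F_n$ and Lemma~\ref{lem.null}.

If $k(Y)=k$, we check that $\langle\ph\otimes w_n,u_n\rangle\to0$ for bounded $w_n\in L_n^Y(m)$, $m>M$. For $\ph\in\ker\Pi_Y$ we apply Lemma~\ref{lem.channel} with $J=[0,m]\cap\Gamma_Y$. For $\ph\in\ran\Pi_Y$, the component of $w_n$ in $L_n^Y(M)$ contributes $o(1)$ because $g_n\perp C_n^Y$. The remaining component vanishes if $Y=X$, and is otherwise covered by Lemma~\ref{lem.channel} with $J=[M,m]$. Now Lemma~\ref{lem.null} applies.

If $k(Y)>k$, then $\lm\notin\Sigma_Y$ and Lemma~\ref{lem.channel} applies directly.

The case $Y=\{0\}$ contradicts $\|u_n\|\to1$, and \eqref{eq.lower} is proved.

For a point of $\varrho(H)$ and $k=0$ we have $C_n=F_n=\{0\}$. So \eqref{eq.lower} yields in particular
\begin{equation}\label{eq.stable}
\varrho(H)\subset\Delta_b((H_n)).
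\end{equation}
By Proposition~\ref{prop.hvz}, almost every point of $\C$ lies in $\Delta_b((T_n))$.

\emph{Step 3: an almost invariant subspace.}
Divide $[0,M]$ into $m_n$ intervals $J_i$ of equal length, with left endpoints $t_i$. For $k(Y)=k$ let
$$D_{n,i}^Y:=\big\{w\in\ran1_{J_i}(B_n^Y):\ \ph\otimes w\perp F_n\text{ for all }\ph\in\ran\Pi_Y\big\},$$
and let $D_n^Y$ be the orthogonal sum over $i$ of the spaces $\ran\Pi_Y\otimes D_{n,i}^Y$. By \eqref{eq.slow},
\begin{equation}\label{eq.codim}
\dim C_n^Y-\dim D_n^Y\leq m_n(\operatorname{rank}\Pi_Y)^2\dim F_n=o(R_n^k).
\end{equation}
By (A2) and Lemma~\ref{lem.null}, every bounded sequence of vectors in $D_n^Y$ is $Z$-null whenever $k(Z)<k$. Let $M_n^Y$ be the operator in $D_n^Y$ that acts on the $i$-th summand as $(H^Y+t_i+\mu)^{-1}\otimes I$. We claim that
\begin{equation}\label{eq.invariant}
\|(T_n-M_n^Y)|_{D_n^Y}\|\longrightarrow0 .
\end{equation}

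Take unit vectors $g_n\in D_n^Y$ and put $\psi_n:=M_n^Yg_n$. In an orthonormal basis $(\ph_l)$ of $\ran\Pi_Y$ we have $\psi_n=\sum_l\ph_l\otimes w_{n,l}$. Each term is bounded and lies in $D_n^Y$, so it is $Z$-null for all $Z\supsetneq Y$. For $v_n\in E_n$ bounded in $W^1(X)$, Lemma~\ref{lem.decouple} and $|J_i|\to0$ give
$$(h+\mu)[\psi_n,v_n]=\langle g_n,v_n\rangle+o(1)=(h+\mu)[T_ng_n,v_n]+o(1).$$
By (A2) there are $\tilde\psi_n\in E_n$ with $\|\tilde\psi_n-\psi_n\|_1\to0$. Taking $v_n=\tilde\psi_n-T_ng_n$ and using \eqref{eq.coercive}, we obtain $\psi_n-T_ng_n\to0$. This proves \eqref{eq.invariant}.

Next let $Y\neq Z$ with $k(Y)=k(Z)=k$, and take unit vectors $g_n\in D_n^Y$, $\tilde g_n\in D_n^Z$. Up to errors that are small uniformly in $n$ when $L$ is large, they are supported in $\{|\pi_Yx|\leq L\}$ and $\{|\pi_Zx|\leq L\}$, respectively. The intersection of these sets lies in $\{|\pi_{Y+Z}x|\leq CL\}$, and $(g_n)$ is $(Y+Z)$-null. Hence $\langle g_n,\tilde g_n\rangle\to0$. It follows that, for large $n$, the sum $D_n:=\sum_YD_n^Y$ is direct and the projections onto its summands are uniformly bounded. So $M_n:=\bigoplus_YM_n^Y$ satisfies $\|(T_n-M_n)|_{D_n}\|\to0$.

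\emph{Step 4: counting.}
Let $T_n'$ be equal to $M_n$ on $D_n$ and to $T_n$ on $D_n^\perp$. Then $\|T_n'-T_n\|\to0$ and $\operatorname{rank}(T_n'-T_n)=O(R_n^k)$. By \eqref{eq.lower} and Lemma~\ref{lem.count}~ii), with $N_n=CR_n^k$,
\begin{equation}\label{eq.compare}
R_n^{-k}\big(\fn[T_n]-\fn[T_n']\big)\longrightarrow0\quad\text{vaguely near }\zeta_0 .
\end{equation}
With respect to $D_n\oplus D_n^\perp$ the operator $T_n'$ is triangular,
$$T_n'=\begin{pmatrix}M_n&*\\0&Q_n\end{pmatrix},$$
so $\fn[T_n']=\fn[M_n]+\fn[Q_n]$ away from $0$. On $\varrho(T_n')$ the resolvent of $Q_n$ is a compression of that of $T_n'$. Hence almost every point lies in $\Delta_b((Q_n))$.

Moreover $Q_n^*=(T_n')^*|_{D_n^\perp}$. By \eqref{eq.lower}, for large $n$ we have $\|(Q_n-\zeta_0)^*g\|\geq\frac\eps2\|g\|$ on $(C_n+F_n)^\perp$. This subspace has codimension $o(R_n^k)$ in $D_n^\perp$, by \eqref{eq.slow} and \eqref{eq.codim}. So Lemma~\ref{lem.count}~i) shows that $Q_n$ has only $o(R_n^k)$ eigenvalues in a fixed neighbourhood of $\zeta_0$.

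Finally, the eigenvalues of $M_n$ are the numbers $(\tau+t_i+\mu)^{-1}$ with $\tau\in\Theta_Y$. The contribution of $(Y,\tau,i)$ to the multiplicity is $\fn[H^Y](\{\tau\})\dim D_{n,i}^Y$. By (A3), \eqref{eq.codim} and $|J_i|\to0$, the image of $R_n^{-k}\fn[M_n]$ under $\zeta\mapsto\zeta^{-1}-\mu$ converges vaguely near $\lm$ to the measure on the right-hand side of \eqref{eq.weyl}. Together with \eqref{eq.compare} this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exact}]
By \eqref{eq.stable} and a Neumann series, each point of $\varrho(H)$ has a neighbourhood that is free of eigenvalues of $H_n$ for large $n$. So there is no pollution.

Let $\lm\in\sigma(H)$, and let $k$ be the largest value of $k(Y)$ with $\lm\in\Sigma_Y$. Then $\lm\in O_k$. By Step~1 above and (A3), $\lm$ lies in the support of the limit measure in \eqref{eq.weyl}. Hence $\dist(\lm,\sigma(H_n))\to0$, and in particular $\lm\notin\Delta_b((H_n))$. The statement on multiplicities is \eqref{eq.weyl} for $k=0$.

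By (A2) for $Y=X$, \eqref{eq.coercive} and C\'ea's lemma, $(H_n+\mu)^{-1}P_n\to(H+\mu)^{-1}$ strongly. Strong resolvent convergence at one point extends to all of $\Delta_b((H_n))\cap\varrho(H)$, see \cite[Proposition~2.16~i)]{B1}.
\end{proof}

\section{Domain truncation}\label{sec.domain}

Let $\Omega\subset X$ be a bounded convex open set with $C^1$ boundary and $0\in\Omega$. Let $R_n\to\infty$ and $E_n:=W_0^1(R_n\Omega)$. Then $H_n$ is the Dirichlet realization of $H$ in $R_n\Omega$.

\begin{theorem}\label{thm.domain}
The following are equivalent:
\begin{enumerate}[label=\rm\roman*)]
\item for every $Y\in\cA$, the normal to $\partial\Omega$ at each point of $\partial\Omega\cap Y'$ lies in $Y'$;
\item $(E_n)$ is adapted to $\cA$;
\item $(H_n)$ is spectrally exact for every choice of the interactions;
\item no spectral pollution occurs, for any choice of the interactions.
\end{enumerate}
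In this case \eqref{eq.weyl} holds with $\nu_X=\delta_0$ and, for $k=k(Y)\geq1$,
\begin{equation}\label{eq.nu}
\int f\rd\nu_Y=\frac{\operatorname{vol}_k(\Omega\cap Y')}{(2\pi)^k}\int_{Y'}f(|\xi|^2)\rd\xi .
\end{equation}
\end{theorem}

\begin{rem}
\begin{enumerate}[label=\rm\roman*)]
\item Balls centred at $0$ satisfy i) for every $\cA$. They are the only such domains, as one sees by letting $Y'$ run through all lines.
\item Condition i) holds for $Y$ if $\Omega$ is invariant under $(y,y')\mapsto(-y,y')$, and it passes to sums of subspaces. So it holds for identical particles whenever $\cA$ is generated by the pair collisions and $\Omega$ is invariant under permutations.
\item For symmetric interactions, the min-max principle excludes pollution for every $\Omega$. The obstruction is thus a non-selfadjoint effect. The interactions by which we exhibit it are non-local; we do not prove that multiplication operators suffice.
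\end{enumerate}
\end{rem}

The implication ii)\,$\Rightarrow$\,iii) is Theorem~\ref{thm.exact}, and iii)\,$\Rightarrow$\,iv) is trivial. We prove the other two.

\subsection{Sufficiency of the geometric condition}

\begin{proof}[Proof of Theorem~\ref{thm.domain}, {\rm i)\,$\Rightarrow$\,ii)}]
Set $E_n^Y:=W_0^1(R_n\Omega\cap Y')$ for $Y\neq X$. Then (A3) and \eqref{eq.nu} follow from Weyl's law for the Dirichlet Laplacian on $\Omega\cap Y'$, by scaling. The conditions are obvious for $Y=X$, so let $k=k(Y)\geq1$.

The Minkowski functional $p$ of $\Omega=\{p<1\}$ is convex and $C^1$ away from $0$, and $\nabla p$ is homogeneous of degree zero. Condition i) says that $\nabla p(y')\in Y'$ for $y'\in Y'\setminus\{0\}$. By convexity, $p(y+y')\geq p(y')$ for $y\in Y$. So the projection of $R_n\Omega$ onto $Y'$ is $R_n\Omega\cap Y'$, and (A1) follows.

For (A2) let $\ph\in C_0^\infty(Y)$ be supported in $\{|y|\leq L\}$. Since $\nabla p$ is uniformly continuous on the unit sphere,
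$$\delta_n:=\sup\big\{p(y+y')-p(y'):\ |y|\leq L,\ p(y')\geq R_n/2\big\}\longrightarrow0 .$$
Put $s_n:=1-\delta_n/R_n$ and, for a low-energy sequence $(w_n)$, $\tilde w_n:=w_n(\cdot/s_n)\in E_n^Y$. For large $n$, the inequalities $|y|\leq L$ and $p(y')<s_nR_n$ imply $p(y+y')<R_n$. Hence $\ph\otimes\tilde w_n\in E_n$. Integrating along the dilation, we get
$$\|\tilde w_n-w_n\|\leq C(1-s_n)R_n\|\nabla w_n\|\leq C\delta_n\longrightarrow0 .$$
Since $B_n^Yw_n$ is bounded, also
$$\|\nabla(\tilde w_n-w_n)\|^2=(s_n^{k-2}-1)\|\nabla w_n\|^2-2\re\langle\tilde w_n-w_n,B_n^Yw_n\rangle\longrightarrow0 .$$
This proves (A2).
\end{proof}

\subsection{Necessity of the geometric condition}

We use an interaction that has no effect on the spectrum in the whole space, but binds a state to an oblique wall.

\begin{lemma}\label{lem.surface}
Let $b\in Y\setminus\{0\}$ and $\Lambda:=\{(y,t)\in Y\times\R:\ t<b\cdot y\}$. There are an odd function $\alpha$ and an even function $\beta$ in $C_0^\infty(Y)$, and $U\in W_0^1(\Lambda)\setminus\{0\}$, such that
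$$(-\Delta+1)U+\beta\otimes U^\alpha=0\quad\text{in }\Lambda .$$
\end{lemma}

\begin{proof}
Let $G_0>0$ be the fundamental solution of $-\Delta+1$ in $Y\times\R$. It is radial and decreasing, it decays exponentially, and $\int_YG_0(y,t)\rd y=\frac12e^{-|t|}$. Let $G$ be the Dirichlet Green function of $\Lambda$, extended by zero. For $x,\tilde x\in\Lambda$, and with $\tilde x^*$ the mirror image of $\tilde x$,
\begin{gather*}
G(x,\tilde x)=G_0(x-\tilde x)-G_0(x-\tilde x^*),\\
|x-\tilde x^*|\geq\max\{|x-\tilde x|,\ \dist(x,\partial\Lambda)+\dist(\tilde x,\partial\Lambda)\}.
\end{gather*}

Fix an even function $\gamma\in C_0^\infty(Y)$ with $\gamma\geq0$, $\gamma\neq0$. For large $\ell>0$ put $\gamma_\pm:=\gamma(\cdot\mp\ell b/|b|^2)$, and let $\alpha:=\gamma_+-\gamma_-$ and $\beta_0:=\gamma_++\gamma_-$. The operator $Kw:=(G(\beta_0\otimes w))^\alpha$ in $L^2(\R)$ has the kernel $A+B$, where
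\begin{gather*}
A:=K_{++}-K_{--},\qquad B:=K_{+-}-K_{-+},\\
K_{\sigma\sigma'}(t,s):=\iint\gamma_\sigma(y)\,G\big((y,t),(\tilde y,s)\big)\,\gamma_{\sigma'}(\tilde y)\rd y\rd\tilde y .
\end{gather*}
The kernel $A$ is real symmetric and $B$ is real antisymmetric. On the support of $\gamma_\pm$ we have $b\cdot y=\pm\ell+O(1)$, and the two supports are at distance at least $c\ell$. Let $\ell':=\ell+C_1$ with a large fixed $C_1$. We distinguish three regions, with constants independent of $\ell$.

If $\max\{t,s\}>\ell'$, all kernels vanish.

If $t,s<-\ell'$, all points involved lie in $\Lambda$. The contributions of $G_0(x-\tilde x)$ cancel, in $A$ by translation invariance and in $B$ by the reflection $y\mapsto-y$. The reflected terms give
$$|A|\leq Ce^{-c(|t|+|s|-2\ell')},\qquad|B|\leq Ce^{-c\ell}e^{-c(|t|+|s|-2\ell')}.$$

In the remaining region $|t|\leq\ell'$ or $|s|\leq\ell'$, and $0\leq G\leq G_0$ gives
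$$|A|\leq Ce^{-|t-s|},\qquad|B|\leq Ce^{-c\ell}e^{-c|t-s|}.$$

So $A$ and $B$ are Hilbert--Schmidt kernels, and $\|B\|_{\rm HS}\to0$ as $\ell\to\infty$. On $[-1,1]^2$ the kernel $K_{--}$ vanishes for large $\ell$, while $K_{++}$ converges to the positive kernel $\iint\gamma(y)G_0(y-\tilde y,t-s)\gamma(\tilde y)\rd y\rd\tilde y$. Hence, for large $\ell$,
$$\operatorname{tr}K^2=\|A\|_{\rm HS}^2-\|B\|_{\rm HS}^2>0 .$$
By Lidskii's theorem, $Kw=\kappa w$ for some $\kappa\neq0$ and $w\neq0$. The function $U:=G(\beta_0\otimes w)$ satisfies $U^\alpha=\kappa w$. So the claim holds with $\beta:=-\beta_0/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.domain}, {\rm iv)\,$\Rightarrow$\,i)}]
Suppose that the outer normal $\mathbf n$ at some $\omega\in\partial\Omega\cap Y'$ does not lie in $Y'$. Then $Y\neq\{0\}$ and $Y\neq X$. Since $\mathbf n\cdot\omega>0$, the component of $\mathbf n$ in $Y'$ is non-zero. Let $t$ be the coordinate along this component, and let $Y''$ be its orthogonal complement in $Y'$. Then $\{x\cdot\mathbf n<0\}=\Lambda\times Y''$, with $\Lambda$ as in Lemma~\ref{lem.surface} for some $b\neq0$.

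Take $\alpha,\beta,U$ from that lemma. Let $V_Y:=\langle\cdot,\alpha\rangle\beta$, and let all other interactions be zero for the moment. By parity, $V_Y(-\Delta+1)^{-1}V_Y=0$. Hence $H+1:W^1(X)\to W^{-1}(X)$ is invertible. Choose $\eps_j>0$ so that $\sum_j\eps_j$ is less than the reciprocal of the norm of its inverse.

For $\chi\in C_0^\infty(Y'')$ and $v\in W_0^1(\Lambda\times Y'')$ we have
$$|(h+1)[U\otimes\chi,v]|\leq\|U\|\,\|\nabla\chi\|\,\|v\|_1 .$$
We can make $\|\nabla\chi\|/\|\chi\|$ arbitrarily small; if $Y''=\{0\}$, we take $\chi=1$. Approximating $U\otimes\chi$ in $W^1$, we find $u_j\in C_0^\infty(\Lambda\times Y'')$ with $\|u_j\|=1$ and
$$|(h+1)[u_j,v]|\leq\eps_j\|v\|_1,\qquad v\in W_0^1(\Lambda\times Y'').$$

The set $R_n(\Omega-\omega)$ is contained in $\Lambda\times Y''$ by convexity. As $\partial\Omega$ is $C^1$, it contains any given compact subset of $\Lambda\times Y''$ for large $n$. So there are $n_1<n_2<\dots$ such that the translates $\hat u_j:=u_j(\cdot-R_{n_j}\omega)$ lie in $E_{n_j}$ and have disjoint supports. The form $h$ is invariant under translations along $Y'$. By the Hahn--Banach theorem there are $r_j\in W^{-1}(X)$ of norm at most $\eps_j$ with
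$$(h+1)[\hat u_j,v]=\langle r_j,v\rangle,\qquad v\in E_{n_j}.$$
Now add the interaction $V_X:=-\sum_j\langle\cdot,\hat u_j\rangle r_j$. It is compact and has norm at most $\sum_j\eps_j$, so $-1$ stays in the resolvent set. But $V_X\hat u_j=-r_j$, so $-1$ is an eigenvalue of the new operator $H_{n_j}$ for every $j$. Thus iv) fails.
\end{proof}

\section{The Galerkin method and an application to complex scaling}\label{sec.galerkin}

\subsection{Galerkin approximation in the oscillator basis}

On a Euclidean space of dimension $k$ let $\cN:=\frac12(-\Delta+|x|^2-k)$ be the number operator. Let $E_n$ be the span of its eigenfunctions on $X$ with eigenvalue at most $n$.

\begin{theorem}\label{thm.osc}
The sequence $(E_n)$ is adapted to every family $\cA$, with $R_n=\sqrt{2n}$ and with $\nu_Y$ given by \eqref{eq.nu} for the unit ball $\Omega$. Hence Theorems~\ref{thm.weyl} and~\ref{thm.exact} hold for the Galerkin matrices $H_n$, whatever the interactions.
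\end{theorem}

Let $E_n^Y$ be the corresponding span on $Y'$. For the proof we need to know that the highest levels contribute little to a low-energy sequence.

\begin{lemma}\label{lem.top}
For fixed $j$ and every low-energy sequence $(w_n)$ for $Y\neq X$, we have $\dist_1(w_n,E_{n-j}^Y)\to0$.
\end{lemma}

\begin{proof}
Let $k=k(Y)$, $a_i:=(x_i+\partial_i)/\sqrt2$ and $S:=\sum_ia_i^2$. Then
$$-\Delta=\cN+\tfrac k2-\tfrac12(S+S^*),\qquad SS^*-S^*S=4\cN+2k .$$
The operator $S^*$ maps level $l$ of $\cN$ to level $l+2$. With $c_l:=l+1+k/2$ we have $c_l^2-c_{l-2}^2=4l+2k$. So, by induction, the norm of $S^*$ on level $l$ is at most $c_l$.

Write $w=w_n=\sum_{l\leq n}w^{(l)}$ according to the levels, and let $\alpha_l:=\|w^{(l)}\|$. Since $c_l+c_{l-2}=2l+k$,
$$\|w\|_1^2\geq\sum_l\big(l+\tfrac k2+1\big)\alpha_l^2-\sum_lc_l\alpha_l\alpha_{l+2}\geq\frac12\sum_lc_l(\alpha_l-\alpha_{l+2})^2 .$$
We have $\alpha_{n+1}=\alpha_{n+2}=0$. The discrete Hardy inequality, applied to even and odd $l$ separately, gives
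\begin{equation}\label{eq.hardy}
\sum_{n/2\leq l\leq n}\frac{\alpha_l^2}{(n+1-l)^2}\leq\frac Cn .
\end{equation}

Let $F(s)=1$ for $s\leq j+1$ and $F(s)=0$ for $s\geq(j+1)n^{1/4}$, and let $F$ be linear in $\log s$ in between. Put $f_l:=F(n+1-l)$ and $fw:=\sum_lf_lw^{(l)}$. Then $w-fw\in E_{n-j}^Y$, and $\|fw\|^2\leq Cn^{-1/2}$ by \eqref{eq.hardy}. Since $f^2w\in E_n^Y$, the formula for $-\Delta$ yields
$$\|\nabla(fw)\|^2=\re\langle B_n^Yw,f^2w\rangle+\frac12\sum_{l\leq n-2}(f_l-f_{l+2})^2\re\langle S^*w^{(l)},w^{(l+2)}\rangle .$$
The first term is $O(\|fw\|)$. In the second, $|f_l-f_{l+2}|\leq C/((n+1-l)\log n)$ and $c_l\leq Cn$. So it is $O((\log n)^{-2})$ by \eqref{eq.hardy}. Hence $\|fw\|_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.osc}]
The number operator on $X$ is the sum of those on $Y$ and $Y'$. This gives (A1). It also gives $\ph\otimes E_{n-j}^Y\subset E_n$ for Hermite functions $\ph$ of level $j$. These are total in $W^1(Y)$, so (A2) follows from Lemma~\ref{lem.top}; for $Y=X$ it is immediate.

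To prove (A3) we compare with Dirichlet balls in $Y'$. We first show that
\begin{equation}\label{eq.fc}
\big\|F(\cN/n)-F(|x|^2/2n)\big\|_{W^1\to L^2}\longrightarrow0
\end{equation}
for continuous $F$ on $[0,\infty)$ vanishing at infinity. For $F(s)=(1+s)^{-1}$ the difference equals
$$\frac1{2n}\,F(\cN/n)\,(\Delta+k)\,F(|x|^2/2n).$$
Its norm is $O(n^{-1/2})$, because $\|F(\cN/n)\partial_i\|\leq C\sqrt n$ and multiplication by $F(|x|^2/2n)$ is uniformly bounded on $W^1$. Powers of this $F$ are treated by telescoping, and the general case by the Stone--Weierstrass theorem.

If $F$ is Lipschitz with compact support, then the commutators of $\partial_i$ with $F(|x|^2/2n)$ and with $F(\cN/n)$ have norm $O(n^{-1/2})$. For the latter this follows from $a_iF(\cN/n)=F((\cN+1)/n)a_i$.

Fix $\delta\in(0,1)$ and take Lipschitz functions $0\leq F_\pm\leq1$. Let $F_+=1$ on $[0,1]$, with support in $[0,1+\delta)$. Let $F_-=1$ on $[0,1-\delta]$, with support in $[0,1]$. Then we have maps
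\begin{align*}
F_+(|x|^2/2n)&:\ E_n^Y\to W_0^1\big(\{|x|^2<2n(1+\delta)\}\big),\\
F_-(\cN/n)&:\ W_0^1\big(\{|x|^2<2n(1-\delta)\}\big)\to E_n^Y .
\end{align*}
By \eqref{eq.fc}, each changes the norm of a vector $w$ by $o(1)\|w\|_1$. By the commutator bounds, each increases $\|\nabla w\|$ by at most $o(1)\|w\|$. By the min-max principle, the number of eigenvalues of $B_n^Y$ below $E>0$ lies between the Dirichlet counting functions of the two balls at energies $E\mp o(1)$. Weyl's law and $\delta\to0$ give (A3) and \eqref{eq.nu}.
\end{proof}

\subsection{Complex scaling}

Let the $V_Y$ be symmetric and dilation analytic. This means that their conjugates $V_Y(\theta)$ under the unitary dilations $y\mapsto e^\theta y$ extend holomorphically, as compact operators $W^1(Y)\to W^{-1}(Y)$, to a strip $|\operatorname{Im}\theta|<\theta_0$. This allows attractive and repulsive pair potentials, non-local and many-body forces, and arbitrary masses. For $0<\vartheta<\min\{\theta_0,\pi/2\}$ let
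$$H_\vartheta:=-e^{-2\I\vartheta}\Delta+\sum_YV_Y(\I\vartheta).$$
Its discrete eigenvalues are the bound state energies and resonances uncovered by the rotation \cite{BC,Si}. Our results apply to $e^{2\I\vartheta}H_\vartheta$ and give the following.

\begin{corollary}\label{cor.scaling}
Approximate $H_\vartheta$ by truncation to a domain as in Theorem~{\rm\ref{thm.domain}~i)}, or by the Galerkin method of Theorem~{\rm\ref{thm.osc}}. Then the approximation is spectrally exact, and the discrete eigenvalues are approximated with their algebraic multiplicities. The Weyl law \eqref{eq.weyl} holds with $H^Y$ replaced by the subsystem operator $H_\vartheta^Y$ and with $\tau+t$ replaced by $\tau+e^{-2\I\vartheta}t$, also in the definition of $O_k$.
\end{corollary}

\begin{rem}
Consider three particles in $\R^3$ with the centre of mass removed, so that $d=6$. Let $\tau$ be a simple isolated eigenvalue of one pair, so that $k=3$, and suppose that no other channel meets the segment $\tau+e^{-2\I\vartheta}[0,E]$. Then the oscillator basis with at most $n$ quanta produces
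$$\frac2{9\pi}\,(2nE)^{3/2}\,(1+o(1))$$
eigenvalues along this segment, although the Galerkin matrix has size of order $n^6$.
\end{rem}

\end{document}
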